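\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}

\begin{document}

\title{Free Infinite Divisibility of the Symmetric Meixner Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every symmetric Meixner distribution is shown to be freely infinitely divisible, which settles the case left open by Bo\.zejko and Hasebe. These distributions, and a large class of other even weights, are in fact freely selfdecomposable. The proof uses a contiguous relation between the moment generating functions of the even and odd polynomials. As an application, a family of polynomials counting permutations by cycles is a Stieltjes moment sequence.
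\end{abstract}

\keywords{Meixner--Pollaczek polynomial; free infinite divisibility; free selfdecomposability; moment generating function; free cumulant}
\subjclass[2020]{46L54; 60E07; 33C45; 05A15}

\maketitle

\section{Introduction}

The normal distribution, the weight of the Hermite polynomials, is infinitely divisible for both the classical and the free convolution. The free statement is a theorem of Belinschi, Bo\.zejko, Lehner and Speicher~\cite{BBLS}. Hasebe, Sakuma and Thorbj{\o}rnsen~\cite{HST} later proved the stronger property of free selfdecomposability. Both proofs depend on a differential equation with polynomial coefficients for the Cauchy transform.

The weights of the symmetric Meixner--Pollaczek polynomials form a classical convolution semigroup $\rho_s$, $s>0$. It contains the law of L\'evy's stochastic area at $s=1$, and it approaches the normal law as $s\to\infty$. No such differential equation is available here. Bo\.zejko and Hasebe~\cite{BH} used a difference equation to prove that $\rho_s$ is freely infinitely divisible for $0<s\le1$, and they left the range $s>1$ open.

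We prove that $\rho_s$ is freely infinitely divisible, and even freely selfdecomposable, for all $s>0$, Theorem~\ref{meixner}. To our knowledge the second property is new for every $s$. Both are special cases of a result on even weights given by products, Theorem~\ref{main}. It also covers the powers $(\cosh x)^{-r}$, $r\ge1$, and the symmetric normal inverse Gaussian laws.

Our setup resembles the work of Kim and Stanton~\cite{KS} on associated Laguerre polynomials. They treat two contiguous families at once, as the even and odd parts of a single family. They also show that a linear relation for the moment generating function can replace explicit knowledge of the measure. We work with the Cauchy transform. Its derivative is a sum of odd generating functions of contiguous weights, and each of these is a linear function of the even one, Proposition~\ref{EO}. This relation is enough to locate all the relevant critical values. We never compute the Cauchy transform or the free L\'evy measure.

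In Section~\ref{sec:perm} we write the free cumulants of $\rho_s$ as a sum over permutations, and obtain continued fractions with positive coefficients, Theorem~\ref{perm}.

\section{The symmetric Meixner distributions}

The monic symmetric Meixner--Pollaczek polynomials satisfy
\begin{gather*}
P_{n+1}(x)=xP_n(x)-n(n+s-1)P_{n-1}(x),\qquad P_0(x)=1,\qquad P_{-1}(x)=0.
\end{gather*}
This is the Laguerre recurrence with its diagonal term deleted.

\begin{defn}
For $s>0$, the \emph{symmetric Meixner distribution} $\rho_s$ is the orthogonality measure of these polynomials,
\begin{gather*}
\rho_s(dx)=\frac{2^{s-2}}{\pi\Gamma(s)}\left|\Gamma\left(\frac{s+ix}{2}\right)\right|^2dx,\qquad x\in\R.
\end{gather*}
Its characteristic function is $(\cosh u)^{-s}$. The parameter $t$ of~\cite{BH} is $s/2$.
\end{defn}

Let $\boxplus$ denote the free additive convolution, and let $D_c\mu$ be the image of $\mu$ under $x\mapsto cx$.

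\begin{defn}
A probability measure $\mu$ on $\R$ is \emph{freely infinitely divisible} if it is an $m$-fold $\boxplus$-power of a probability measure for every $m\ge1$. It is \emph{freely selfdecomposable} if for every $0<c<1$ there is a probability measure $\mu_c$ with $\mu=D_c\mu\boxplus\mu_c$.
\end{defn}

Our main results are the following two theorems.

\begin{thm}\label{meixner}
For every $s>0$, the distribution $\rho_s$ is freely infinitely divisible and freely selfdecomposable.
\end{thm}

\begin{thm}\label{main}
Let $a>0$ and $c\ge0$. Let $\tau$ be a positive measure on $[a,\infty)$ with $\int u^{-2}\,\tau(du)<\infty$ and $\tau(\{a\})\ge1$. Then the probability measure with density proportional to
\begin{gather}\label{class}
\exp\left(-cx^2-\int\log\left(1+\frac{x^2}{u^2}\right)\tau(du)\right)
\end{gather}
is freely infinitely divisible and freely selfdecomposable.
\end{thm}

Theorem~\ref{meixner} follows from Theorem~\ref{main} and the product formula
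\begin{gather*}
\left|\Gamma\left(\frac{s+ix}{2}\right)\right|^2=\Gamma(s/2)^2\prod_{k\ge0}\left(1+\frac{x^2}{(s+2k)^2}\right)^{-1}.
\end{gather*}

\begin{exam}\label{sech}
The symmetric continuous Hahn weights $|\Gamma(t_1+ix)\Gamma(t_2+ix)|^2$, $t_1,t_2>0$, have the form~\eqref{class}. So do
\begin{gather*}
(\cosh x)^{-r}=\prod_{k\ge0}\left(1+\frac{x^2}{\pi^2(k+1/2)^2}\right)^{-r},\qquad r\ge1.
\end{gather*}
Free infinite divisibility for $r=1$ and $r=2$ is in~\cite{BH}.
\end{exam}

\begin{exam}
Let $\alpha,\beta>0$ and $\nu\ge1$, and put $g(v)=v^{\nu/2}K_\nu(\alpha\sqrt v)$. Grosswald~\cite{Gr} proved that
\begin{gather*}
-\frac{g'(v)}{g(v)}=\frac{\alpha K_{\nu-1}(\alpha\sqrt v)}{2\sqrt v\,K_\nu(\alpha\sqrt v)}=\int_0^\infty\frac{m(dr)}{v+r}
\end{gather*}
for a positive measure $m$. Integrating from $\beta^2$ to $\beta^2+x^2$, we see that $(\beta^2+x^2)^{-\nu}g(\beta^2+x^2)$ is proportional to~\eqref{class}, with $a=\beta$ and $\tau(\{a\})\ge\nu$. These are symmetric generalized hyperbolic densities. For $\nu=1$ they are the symmetric normal inverse Gaussian densities, which form a classical convolution semigroup in $\beta$.
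\end{exam}

We recall the criteria that we need. Let $\C^+$ and $\C^-$ be the open upper and lower half-planes. For a probability measure $\mu$ put
\begin{gather*}
G(z)=\int\frac{\mu(dt)}{z-t},\qquad F(z)=\frac1{G(z)},\qquad z\in\C^+.
\end{gather*}
Then $\im F(z)\ge\im z$, and $F$ has a right inverse $F^{-1}$ on a truncated cone around the positive imaginary axis. The \emph{Voiculescu transform} of $\mu$ is $\varphi(w)=F^{-1}(w)-w$. We also put
\begin{gather*}
\psi(w)=\varphi(w)-w\varphi'(w).
\end{gather*}

\begin{prop}\label{criteria}
Let $\mu$ be a probability measure on $\R$.
\begin{enumerate}
\item \textup{\cite{BV}} The measure $\mu$ is freely infinitely divisible if and only if $\varphi$ extends analytically to $\C^+$ with $\im\varphi\le0$.
\item \textup{\cite{HST}} The measure $\mu$ is freely selfdecomposable if and only if $\varphi$ extends analytically to $\C^+$ with $\im\psi\le0$.
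\item \textup{\cite{BT}} Both classes of measures are closed under weak convergence.
\end{enumerate}
\end{prop}

In~\cite{HST} the second item is stated for the derivative of $w\varphi(1/w)$, which is $\psi(1/w)$.

\begin{lem}\label{finite}
It suffices to prove Theorem~\textup{\ref{main}} for the densities
\begin{gather}\label{prod}
f(t)=C\prod_{k=1}^n\big(a_k^2+t^2\big)^{-p_k},\qquad 0<a_1<\dots<a_n,\quad p_k>0,\quad p_1\ge1.
\end{gather}
\end{lem}
\begin{proof}
For an integer $N>a$, restrict $\tau$ to $[a,N]$. Move the mass of each interval $[a+j/N,a+(j+1)/N)$ to its left endpoint, and add the mass $cN^2$ at $N$. This gives a finitely supported measure $\tau_N$ with $\tau_N(\{a\})\ge1$. The functions $\exp(-\int\log(1+x^2/u^2)\,\tau_N(du))$ converge pointwise to~\eqref{class}, and they are bounded by $(1+x^2/a^2)^{-1}$. So the normalized densities converge in $L^1$, and Proposition~\ref{criteria}(3) applies.
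\end{proof}

Throughout Sections~\ref{sec:eo}--\ref{sec:sd}, $\mu$ is the probability measure with density~\eqref{prod}, and $a=a_1$.

\section{The even and odd generating functions}\label{sec:eo}

The orthogonal polynomials of an even weight $f$ split as
\begin{gather*}
P_{2m}(t)=e_m\big(t^2\big),\qquad P_{2m+1}(t)=t\,o_m\big(t^2\big).
\end{gather*}
In the variable $t^2$, the $e_m$ are orthogonal for $f(t)\,dt$ and the $o_m$ for $t^2f(t)\,dt$, see~\cite{Chi,KS}. We pair the even part of $f$ with the odd parts of the contiguous weights $f(t)/(a_k^2+t^2)$, in which $p_k$ has been raised by one. The weight~\eqref{prod} has only finitely many moments, so we write the moment generating functions as integrals.

\begin{defn}
For $z\in\C^+$ and $1\le k\le n$, let
\begin{gather*}
E(z)=\int_\R\frac{z^2f(t)}{z^2-t^2}\,dt,\qquad
O_k(z)=\int_\R\frac{t^2}{a_k^2+t^2}\,\frac{f(t)}{z^2-t^2}\,dt,\\
b_k=\int_\R\frac{a_k^2}{a_k^2+t^2}\,f(t)\,dt.
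\end{gather*}
Since $f$ is even, $E(z)=zG(z)$.
\end{defn}

\begin{prop}\label{EO}
For $z\in\C^+$ we have
\begin{gather}\label{two}
E(z)=b_k+\big(a_k^2+z^2\big)O_k(z),\qquad G'(z)=-2\sum_{k=1}^np_kO_k(z).
\end{gather}
Consequently
\begin{gather}\label{ode}
G'(z)=2\sum_{k=1}^np_k\frac{b_k-zG(z)}{a_k^2+z^2}.
\end{gather}
The constants $b_k$ satisfy
\begin{gather}\label{bk}
2\sum_{k=1}^np_k(1-b_k)=1,\qquad \frac12\le b_1\le\dots\le b_n<1.
\end{gather}
\end{prop}
\begin{proof}
The first relation in~\eqref{two} is the integral of
\begin{gather*}
\frac{z^2}{z^2-t^2}-\frac{a_k^2}{a_k^2+t^2}=\frac{(a_k^2+z^2)\,t^2}{(a_k^2+t^2)(z^2-t^2)}
\end{gather*}
against $f$. For the second, we integrate by parts and use that $f'$ is odd:
\begin{gather*}
G'(z)=\int_\R\frac{f'(t)}{z-t}\,dt=\int_\R\frac{tf'(t)}{z^2-t^2}\,dt,\qquad
-tf'(t)=2\sum_{k=1}^np_k\frac{t^2f(t)}{a_k^2+t^2}.
\end{gather*}
Eliminating $O_k$ gives~\eqref{ode}.

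The integral of $-tf'(t)$ is $1$, which is the equality in~\eqref{bk}. By definition $b_k<1$ and $b_k$ increases with $k$. Thus $2p_1(1-b_1)\le1$, and $p_1\ge1$ gives $b_1\ge1/2$.
\end{proof}

Next we continue $G$ below the real axis. From now on we write $z=x-iy$, so that $y>0$ in the \emph{lower} half-plane. With principal powers, $f$ is analytic off the two rays $\pm i[a,\infty)$. By the Plemelj formula, $G$ extends analytically to $\C\setminus(-i[a,\infty))$, and for $y>0$,
\begin{gather}\label{cont}
G(z)=A(z)+iB(z)-2\pi if(z),
\end{gather}
where
\begin{gather*}
A(z)=\int_0^\infty\frac{u\,(f(x-u)-f(x+u))}{u^2+y^2}\,du,\qquad
B(z)=\int_\R\frac{y\,f(t)}{(x-t)^2+y^2}\,dt.
\end{gather*}
Since $f$ is even and strictly decreasing on $[0,\infty)$, we have
\begin{gather}\label{AB}
0<B(z)\le\pi f(0),\qquad A(z)>0\quad\text{if }x>0.
\end{gather}
Equation~\eqref{ode} and the symmetry $G(-\bar z)=-\overline{G(z)}$ persist under the continuation.

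We only use $G$ on the region above a hyperbola,
\begin{gather*}
H=\big\{x-iy:\ y<\sqrt{a^2+x^2}\big\}.
\end{gather*}
If $z\in H$ and $y\ge0$, then $\re(a_k^2+z^2)>0$ for every $k$.

\begin{lem}\label{infty}
As $z\to\infty$ in $H$, we have $zG(z)\to1$ and $z^2G'(z)\to-1$ uniformly.
\end{lem}
\begin{proof}
Let $\Gamma$ be the union of the rays $\arg\xi=-2\pi/3$ and $\arg\xi=-\pi/3$, oriented from left to right. Between $\R$ and $\Gamma$ the function $f$ is analytic and $O(|\xi|^{-2})$. Hence $\int_\Gamma f(\xi)\,d\xi=1$, and
\begin{gather*}
zG(z)=\int_\Gamma\frac{z}{z-\xi}\,f(\xi)\,d\xi
\end{gather*}
for all $z$ above $\Gamma$. The hyperbola has asymptotes of slope $\pm1$. So every large $z\in H$ lies above $\Gamma$, at a distance from $\Gamma$ of at least a fixed multiple of $|z|$. Dominated convergence gives the first limit. The second follows from~\eqref{ode} and~\eqref{bk}.
\end{proof}

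\section{Free infinite divisibility}\label{sec:fid}

We have $\im G<0$ on $\C^+$, and $\im G=-\pi f<0$ on $\R$. Let $\Omega$ be the connected component of $\{z\in H:\im G(z)<0\}$ which contains $\C^+\cup\R$. The goal of this section is the following result.

\begin{prop}\label{conformal}
The function $F=1/G$ is a conformal bijection from $\Omega$ onto $\C^+$. The measure $\mu$ is freely infinitely divisible.
\end{prop}

We need two lemmas. The first uses both relations in~\eqref{two}, one on each side of the real axis.

\begin{lem}\label{critical}
If $z\in H$ and $\im G(z)\le0$, then $G'(z)\ne0$.
\end{lem}
\begin{proof}
By~\eqref{two}, on $\C^+$ the function $-G'(z)$ is the integral of $(z^2-t^2)^{-1}$ against a positive measure. Here $z^2\notin[0,\infty)$, so this integral is not zero. For real $z\ne0$ we have $\im G'(z)=-\pi f'(z)\ne0$, and $G'(0)>0$ by~\eqref{ode}.

Now let $y>0$. By symmetry we may assume $x\ge0$, so $z=|z|e^{-i\alpha}$ with $0<\alpha\le\pi/2$. Put $q_k=1/(a_k^2+z^2)$. All $q_k$ have positive real part and lie in the sector
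\begin{gather}\label{sector}
0\le\arg q\le\min(2\alpha,\pi/2).
\end{gather}
Suppose that $G'(z)=0$. By~\eqref{ode}, the even generating function is then a quotient,
\begin{gather*}
E(z)=zG(z)=\frac{\sum_kp_kb_kq_k}{\sum_kp_kq_k}=\frac{2U+V}{2(U+V)},
\end{gather*}
where
\begin{gather*}
U=\sum_kp_k(2b_k-1)q_k,\qquad V=\sum_kp_k(2-2b_k)q_k.
\end{gather*}
By~\eqref{bk}, $U$ and $V$ lie in the sector~\eqref{sector}, and $V\ne0$. So $U/V=re^{i\phi}$ with $r\ge0$ and $|\phi|\le\min(2\alpha,\pi/2)$. The number $zG(z)$ is a positive multiple of
\begin{gather*}
\big(1+2re^{i\phi}\big)\big(1+re^{-i\phi}\big)=1+2r^2+3r\cos\phi+ir\sin\phi.
\end{gather*}
This is positive if $r\phi=0$. Otherwise it has positive real part, and
\begin{gather*}
\tan|\arg(zG(z))|\le\frac{|\sin\phi|}{2\sqrt2+3\cos\phi}<\frac{|\sin\phi|}{1+\cos\phi}=\tan\frac{|\phi|}2.
\end{gather*}
In both cases $|\arg(zG(z))|<\alpha$. Therefore $0<\arg G(z)<2\alpha\le\pi$, which contradicts $\im G(z)\le0$.
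\end{proof}

\begin{lem}\label{boundary}
Let $z=x-iy$ be a boundary point of $\Omega$ other than $-ia$. Then $z\in H$, $y>0$ and $x\ne0$. Moreover $G(z)$ is real and $xG(z)>0$.
\end{lem}
\begin{proof}
We have $y>0$ because $\Omega$ is open and contains $\C^+\cup\R$. On the part of $\overline H\setminus\{-ia\}$ with $y\ge0$, the function
\begin{gather*}
\theta=-\sum_{k=1}^np_k\arg\big(a_k^2+z^2\big)
\end{gather*}
is a continuous argument of $f$, and it vanishes on $\R$. Each of its terms has the sign of $x$ when $y>0$.

By~\eqref{cont}, we have $2\pi\re f>B>0$ on $\Omega\cap\C^-$. Every point of $\Omega\cap\C^-$ can be joined to $\R$ by a path in $\Omega$ which stays in $\C^-$ until its end. Hence $|\theta|<\pi/2$ on $\Omega\cap\C^-$. At the point $z$, continuity gives $|\theta|\le\pi/2$ and $2\pi\re f\ge B>0$. So $|\theta(z)|<\pi/2$.

On $\partial H\setminus\{-ia\}$ the number $a^2+z^2$ is purely imaginary, and thus $|\theta|\ge p_1\pi/2\ge\pi/2$ there. This shows that $z\in H$. Since $\Omega$ is a component of $\{\im G<0\}$ in $H$, the value $G(z)$ is real.

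If $x=0$, then $f(z)\ge f(0)$, and~\eqref{cont} and~\eqref{AB} give $\im G(z)<0$. So $x\ne0$. If $x>0$, then $0<\theta(z)<\pi/2$, and $G(z)=A(z)+2\pi\im f(z)>0$. The case $x<0$ follows by symmetry.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{conformal}}]
We have $G(z)\to0$ as $z\to\infty$ in $\Omega$, by Lemma~\ref{infty}. We have $G(z)\to\infty$ as $z\to-ia$, by~\eqref{cont}. At all other boundary points of $\Omega$ the function $G$ is real, by Lemma~\ref{boundary}. Hence $G\colon\Omega\to\C^-$ is a proper map. It has no critical point, by Lemma~\ref{critical}, so it is a covering map. Since $\C^-$ is simply connected and $\Omega$ is connected, it is a bijection. This proves the first statement.

As $\Omega$ contains $\C^+$, the inverse $F^{-1}\colon\C^+\to\Omega$ extends the right inverse used to define $\varphi$. So $\varphi$ is analytic on $\C^+$. Let $w\in\C^+$ and $z=F^{-1}(w)$. If $z\in\C^+$, then $\im z\le\im F(z)=\im w$. Otherwise $\im z\le0<\im w$. Thus $\im\varphi\le0$, and Proposition~\ref{criteria}(1) applies.
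\end{proof}

\section{Free selfdecomposability}\label{sec:sd}

For $z\in\Omega$ and $w=F(z)$ we have
\begin{gather}\label{psi}
\psi(w)=z-\frac{F(z)}{F'(z)}=z+\frac1\Lambda,\qquad
\Lambda=\frac{G'(z)}{G(z)}=2\sum_{k=1}^np_k\frac{b_kw-z}{a_k^2+z^2},
\end{gather}
by~\eqref{ode}. We first estimate this sum when $w$ is real. The estimate uses no relation between $w$ and $z$.

\begin{lem}\label{ineq}
Let $z=x-iy\in H$ with $x,y>0$, let $w>0$, and let $\Lambda$ be the sum in~\eqref{psi}. Then $-\im\Lambda\le y|\Lambda|^2$.
\end{lem}
\begin{proof}
Put
\begin{gather*}
d_k=x-b_kw,\qquad h_k=\frac{a_k^2+x^2-y^2}{2x}>0,\qquad m_k=\frac{d_k-iy}{h_k-iy},\qquad M=\sum_{k=1}^np_km_k.
\end{gather*}
Since $a_k^2+z^2=2x(h_k-iy)$, we have $\Lambda=-M/x$. So we must prove
\begin{gather}\label{goal}
x\im M\le y|M|^2.
\end{gather}
The argument of $m_k$ is
\begin{gather*}
\varepsilon_k=\arctan(d_k/y)-\arctan(h_k/y)\in(-\pi,\pi/2),
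\end{gather*}
and it decreases with $k$. If $\varepsilon_1\le0$, then $\im M\le0$ and~\eqref{goal} holds.

Assume that $\varepsilon=\varepsilon_1>0$, and write $d=d_1$, $h=h_1$. Then
\begin{gather}\label{dh}
0<h<d<x,\qquad 2xh>x^2-y^2,\qquad \tan\varepsilon=\frac{y(d-h)}{y^2+dh}.
\end{gather}
By~\eqref{bk} we have $b_k\le2b_1$, so $d_k\ge2d-x$. Let
\begin{gather*}
\delta=\max(0,x-2d),\qquad \omega=\frac\pi2+\arctan\frac\delta y.
\end{gather*}
Then $-\omega<\varepsilon_k\le\varepsilon$ for all $k$. We claim that
\begin{gather}\label{angle}
\frac\pi2\le\omega+\varepsilon\le\frac\pi2+2\arctan\frac12.
\end{gather}
Only the upper bound needs a proof, and there are two cases.

Suppose that $\delta=0$. By~\eqref{dh}, $\tan\varepsilon<x/y$. Also $x-h<(x^2+y^2)/(2x)$ and $y^2+xh>(x^2+y^2)/2$, so
\begin{gather*}
\tan\varepsilon<\frac{y(x-h)}{y^2+xh}<\frac yx.
\end{gather*}
Hence $\varepsilon<\pi/4<2\arctan(1/2)$.

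Suppose that $\delta>0$. By~\eqref{dh}, $\varepsilon\le\arctan((d-h)/y)$ and
\begin{gather*}
\delta+(d-h)=x-d-h<x-2h<\min\big(x,y^2/x\big)\le y.
\end{gather*}
The concavity of $\arctan$ on $[0,\infty)$ now gives~\eqref{angle}.

By~\eqref{angle}, the $m_k$ lie in a sector of opening less than $\pi$. So $M$ lies in the same sector, and $\im M\le|M|\sin\varepsilon$. Moreover $\im(e^{i\omega}m_k)\ge0$ for all $k$. Using $p_1\ge1$ and $\cos(2\arctan\frac12)=\frac35$, we obtain
\begin{gather*}
|M|\ge\im\big(e^{i\omega}M\big)\ge|m_1|\sin(\omega+\varepsilon)\ge\frac35|m_1|.
\end{gather*}
Finally,
\begin{gather*}
\frac{x\sin\varepsilon}{y|m_1|}=\frac{x(d-h)}{d^2+y^2}<\frac{2xd-x^2+y^2}{2(d^2+y^2)}\le\frac12.
\end{gather*}
Therefore $x\im M\le\frac12y|m_1||M|\le y|M|^2$.
\end{proof}

The next proposition, together with Lemma~\ref{finite} and Proposition~\ref{conformal}, completes the proof of Theorems~\ref{meixner} and~\ref{main}.

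\begin{prop}
The measure $\mu$ is freely selfdecomposable.
\end{prop}
\begin{proof}
By Proposition~\ref{criteria}(2), we must show that the harmonic function $\im\psi$ is nonpositive on $\C^+$.

By Lemma~\ref{boundary}, $F$ extends continuously to $\overline\Omega$ with $F(-ia)=0$. By Lemma~\ref{infty}, $F(z)/z\to1$ at infinity. So $w=F(z)$ tends to infinity if and only if $z$ does. In that case Lemma~\ref{infty} gives
\begin{gather*}
\psi(w)=z\left(1+\frac{zG(z)}{z^2G'(z)}\right)=o(|w|).
\end{gather*}

Let $w$ tend to a real number along a sequence. After passing to a subsequence, $F^{-1}(w)$ tends to a point $z=x-iy$ of $\partial\Omega$. If $z=-ia$, then $w\to0$. The first term of $\Lambda$ tends to infinity while the others stay bounded, so $\im\psi(w)\to-a$.

If $z\ne-ia$, we may assume $x>0$ by symmetry. Then $z\in H$, $y>0$ and $F(z)>0$ by Lemma~\ref{boundary}, and $\Lambda\ne0$ at $z$ by Lemma~\ref{critical}. Lemma~\ref{ineq} shows that
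\begin{gather*}
\im\psi(w)\to-y-\frac{\im\Lambda}{|\Lambda|^2}\le0.
\end{gather*}

Thus $\limsup\im\psi\le0$ at every real point, and $\im\psi(w)=o(|w|)$. The Phragm\'en--Lindel\"of principle for the half-plane gives $\im\psi\le0$.
\end{proof}

\section{Free cumulants and permutations}\label{sec:perm}

In this section we restate Theorem~\ref{meixner} in terms of permutations.

\begin{defn}
A permutation $\sigma$ of $[m]=\{1,\dots,m\}$ is \emph{cycle-alternating} if each $i$ is either larger than both $\sigma(i)$ and $\sigma^{-1}(i)$, or smaller than both. It is \emph{stabilized-interval-free}~\cite{Ca} if it maps no nonempty proper subinterval of $[m]$ to itself. Let $\mathcal A_m$ be the set of permutations of $[m]$ with both properties, and put
\begin{gather*}
\kappa_m(s)=\sum_{\sigma\in\mathcal A_m}s^{\mathrm{cyc}(\sigma)},
\end{gather*}
where $\mathrm{cyc}(\sigma)$ is the number of cycles of $\sigma$.
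\end{defn}

\begin{exam}
The set $\mathcal A_m$ is empty for odd $m$, and $\mathcal A_4$ consists of $(1\,3\,2\,4)$, $(1\,4\,2\,3)$ and $(1\,3)(2\,4)$. We have
\begin{gather*}
\kappa_2=s,\qquad \kappa_4=2s+s^2,\qquad \kappa_6=16s+18s^2+4s^3.
\end{gather*}
\end{exam}

\begin{lem}\label{cumulant}
The $m$th free cumulant of $\rho_s$ is $\kappa_m(s)$.
\end{lem}
\begin{proof}
The classical cumulants $c_m$ of $\rho_s$ have exponential generating function $s\log\sec u$. So $c_m=0$ for odd $m$, and $c_{2j}/s$ is the tangent number which counts alternating permutations of length $2j-1$. Writing a cycle with its least element first shows that $c_m/s$ counts the cycle-alternating cyclic permutations of $[m]$.

Lehner~\cite{Le} proved that the $m$th free cumulant is $\sum_\pi\prod_{B\in\pi}c_{|B|}$. The sum is over the set partitions $\pi$ of $[m]$ for which no nonempty proper subinterval is a union of blocks. Choosing a cycle on each block gives the elements of $\mathcal A_m$.
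\end{proof}

\begin{thm}\label{perm}
For every $s>0$, each of the sequences
\begin{gather*}
\big(\kappa_{2j+2}(s)\big)_{j\ge0}\qquad\text{and}\qquad\big((j+1)\kappa_{2j+2}(s)\big)_{j\ge0}
\end{gather*}
is the moment sequence of a positive measure on $[0,\infty)$ with infinite support. Equivalently, their generating functions have Stieltjes continued fractions in which all coefficients are positive.
\end{thm}
\begin{proof}
Let $\varphi$ and $\psi$ be the transforms of $\rho_s$. All moments of $\rho_s$ are finite, so $\varphi$ has a nontangential asymptotic expansion at infinity whose coefficients are the free cumulants~\cite{BG}. By Cauchy's estimates it may be differentiated termwise. Lemma~\ref{cumulant} gives
\begin{gather*}
\varphi(w)\sim\sum_{j\ge0}\frac{\kappa_{2j+2}(s)}{w^{2j+1}},\qquad
\psi(w)\sim\sum_{j\ge0}\frac{(2j+2)\kappa_{2j+2}(s)}{w^{2j+1}}.
\end{gather*}
By Theorem~\ref{meixner} and Proposition~\ref{criteria}, both functions are analytic on $\C^+$ with nonpositive imaginary part. By the Hamburger--Nevanlinna theorem~\cite[Theorem~3.2.1]{Ak}, they are Cauchy transforms of positive measures whose moments are the coefficients above. Now take the images of these measures under $t\mapsto t^2$. The supports are unbounded, since $\kappa_{2j}(s)\ge c_{2j}$ and the tangent numbers grow faster than any exponential.
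\end{proof}

\section{Remarks}

The use of a differential equation to exclude critical points is due to Belinschi, Bo\.zejko, Lehner and Speicher~\cite{BBLS}. Arizmendi and Hasebe~\cite{AH} singled out the measures for which $F^{-1}$ is univalent on $\C^+$. Hasebe~\cite{Ha} used the continuation~\eqref{cont} for several classical laws, including the Student distributions, which are the case $n=1$ of~\eqref{prod}. The reduction to a boundary inequality in Section~\ref{sec:sd} follows~\cite{HST}. The functions~\eqref{class} are Laplace transforms, in the variable $x^2$, of generalized gamma convolutions~\cite{Bo}. What we add is that Proposition~\ref{EO} leads to estimates which do not depend on the number of factors, so that one may pass to infinite products.

The normal law is the limit $\tau=\delta_a$, $a\to\infty$, of~\eqref{class}, so Theorem~\ref{main} contains the results on it in~\cite{BBLS,HST}. In the same way, the coefficient of $s^j$ in $\kappa_{2j}(s)$ counts the connected matchings studied in~\cite{BBLS}.

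The hypothesis $\tau(\{a\})\ge1$ cannot be weakened to $\tau(\{a\})>0$. After rescaling, the densities of Example~\ref{sech} tend to $e^{-|x|}/2$ as $r\to0$. For this limit
\begin{gather*}
G(iv)=-i\int_0^\infty\frac{e^{-vu}}{1+u^2}\,du,
\end{gather*}
so $|F(iv)-2i/\pi|$ is of order $v\log(1/v)$ as $v\downarrow0$. If the limit were freely infinitely divisible, then $w+\varphi(w)$ would be analytic near $2i/\pi$ and would send $F(iv)$ to $iv$. The order would then be $v^{1/m}$ for an integer $m$, a contradiction. Hence $(\cosh x)^{-r}$ is not freely infinitely divisible for small $r$. We do not know the exact range of $r$ below $1$.

We have not treated the nonsymmetric Meixner distributions. Gamma distributions are among their limits, and some of these are not freely infinitely divisible~\cite{Ha}, so the answer must depend on the parameters. For recent obstructions in the related beta family, see Yu~\cite{Yu}.

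It would be interesting to prove Theorem~\ref{perm} combinatorially. The first two coefficients of the continued fraction for $\sum_j\kappa_{2j+2}(s)t^j/s$ are $s+2$ and $(3s^2+14s+12)/(s+2)$. Since they are not both polynomials, a direct bijection with weighted Dyck paths seems unlikely.

\end{document}
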